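\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\1}{{\bf 1}}
\newcommand{\M}{{\bf M}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\e}{\epsilon}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof: }}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{de}[thm]{Definition}

\begin{document}

\begin{center}
{\Large\bf Rationality of vertex operator algebras modulo primes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
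\end{center}

\begin{abstract}
The reductions modulo primes of an arbitrary strongly rational vertex operator algebra with a finitely generated integral form are investigated. The simple quotient of the reduction is shown to be rational for all but finitely many primes. For these primes the reduction itself is rational if and only if it is simple.
\end{abstract}

\section{Introduction}

This paper concerns the behavior of rationality under reduction modulo a prime. We start from an arbitrary strongly rational vertex operator algebra $V$ over $\C$, that is, one which is simple, self-dual, rational, $C_2$-cofinite and of CFT type.

The problem goes back to Dong and Ren \cite{DR}, who showed that the Virasoro vertex operator algebra $L(\frac12,0)_\F$ is rational when the characteristic of $\F$ is not $2$ or $7$. They suggested that the reduction of any rational vertex operator algebra should be simple and rational in almost every characteristic. Rationality has since been obtained for explicit families, such as simple Heisenberg algebras \cite{LM1} and framed algebras \cite{DLR}. See \cite{JLM}, \cite{GL}, \cite{MZ} for work on Virasoro, affine and lattice algebras.

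Reduction can also create ideals. Lai \cite{La} found many reducible Weyl modules for affine Lie algebras at primes which need not be small. Griffin \cite{G1} showed that the restricted Virasoro algebra is neither simple nor rational, although it is $C_2$-cofinite with a semisimple Zhu algebra. He also asked whether McRae's rationality criterion \cite{Mc1} for simple algebras survives in positive characteristic. Since a rational algebra of CFT type is simple, the natural object to study is the simple quotient of the reduction.

We prove that this quotient is almost always rational. Let $R\subset\C$ be a finitely generated ring and $V_R$ a finitely generated $R$-form of $V$; such forms always exist. Then there is a nonzero $f\in R$ such that, for every field $\F$ of positive characteristic and every homomorphism $R[1/f]\to\F$, the simple quotient of $V_\F=\F\otimes_RV_R$ is rational (Theorem \ref{main}). If $\F$ is algebraically closed, the quotient is even regular. When $R$ lies in a number field, only finitely many characteristics are excluded. No realization of $V$ is used, so the theorem applies equally to rational $W$-algebras, parafermion algebras and orbifolds. It shows that simplicity is the only possible obstruction to the expectation of Dong and Ren. We do not prove that $V_\F$ is simple, and we do not determine the exceptional primes.

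Inverting finitely many elements of $R$ controls only finitely many degrees. In characteristic zero this is enough, because $L(0)$ confines singular vectors to finitely many degrees. In characteristic $p$ the operator $L(0)$ sees the degree only modulo $p$, so extensions might occur arbitrarily far out. Our main task is to find a replacement for $L(0)$.

Let $L$ be the simple quotient. We first show that finitely generated $L$-modules have finite length. This is done by comparing graded dimensions, a crude substitute for the quantum dimensions of \cite{DJX}. Next we apply Igusa's theorem on the Tate curve to Zhu's trace function \cite{Z}. It shows that the coordinate changes $z\mapsto(1+z)^\gamma-1$ act on $L$ for $p$-adic integers $\gamma$ close to $1$. These two facts attach to each irreducible module a conformal weight in $\Z_p$ which determines the degree of every extension. A Fuchs relation for four-point blocks, in the spirit of \cite{AM} and \cite{Va}, then shows that the weights are rational and bounded below independently of $p$. So an extension of $L$ by an irreducible module lives in a range of degrees controlled from characteristic zero, and it splits for almost all $p$.

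The remaining extensions are excluded by the factorial growth idea of Etingof and Penneys \cite{EP}, which McRae has also used in \cite{Mc2}. No braided tensor category is available here, so we carry out the count directly on conformal blocks. Coordinate changes and conformal blocks in positive characteristic are developed in general in \cite{G2}. We prove the few facts about them that we need.

Section 2 fixes the setting and collects what can be inherited from characteristic zero. Finite length is established in Section 3, and Igusa's theorem is applied in Section 4. Section 5 introduces the conformal weights, and Section 6 bounds them. The rationality theorems are proved in Section 7.

\section{Basics}

Vertex algebras and weak modules over a commutative ring $R$ are defined as in \cite{DR}, \cite{G1}, with $Y(u,z)=\sum u_nz^{-n-1}$. All our vertex algebras are graded: $W=\oplus_{n\ge0}W_n$, where $W_0=R\1$, each $W_n$ is a finitely generated $R$-module, and $u_n$ has degree $\deg u-n-1$. We write $\lambda^{\deg}$ for the operator which is $\lambda^n$ in degree $n$. The span of the $u_{-n}v$ with $n\ge2$ is denoted by $C_2(W)$.

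A \emph{graded module} is a weak module $M=\oplus_{n\in\Z}M(n)$ on which $u_n$ has degree $\deg u-n-1$. It is \emph{admissible} if $M(n)=0$ for $n<0$. Homomorphisms need not preserve degrees unless they are called graded. Over a field, $W$ is \emph{rational} if all admissible modules are completely reducible. It is \emph{regular} if every weak module is a direct sum of irreducible admissible modules with finite dimensional homogeneous subspaces.

A vector $m$ is \emph{vacuum-like} if $u_nm=0$ for all $u$ and all $n\ge0$. By the iterate formula it is enough to check this for generators $u$, and then $u\mapsto u_{-1}m$ is a module homomorphism.

For $C\ge0$ let $P_C$ be the universal module generated by a vector which is killed by all products of modes of total degree less than $-C$. It is the tensor algebra on the modes, divided by the left ideal generated in degrees less than $-C$ and then by the module axioms. It is graded, with its generator in degree $0$, and its formation commutes with base change.

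For an $R$-algebra $B$ let $\G(B)$ be the group of series $g\in zB[[z]]$ with $g'(0)$ invertible. For any function $g$ put $g_z(y)=g(z+y)-g(z)$. Let $\jmath(z)=1/z$.

\begin{de}\label{type}
{\rm A vertex algebra $W$ over $R$ is \emph{of type $\kappa$} if it has the following properties and structures.

(1) $W_n\subset C_2(W)$ for $n>\kappa$.

(2) The groups $\G(B)$ act on $W\otimes B$, functorially in $B$, by operators $U(g)$ which fix $\1$ and satisfy $U(\lambda z)=\lambda^{\deg}$ and
\begin{equation}\label{huang}
U(g)Y(u,z)U(g)^{-1}=Y(U(g_z)u,g(z)).
\end{equation}

(3) There is a symmetric bilinear form on $W$, for which different degrees are orthogonal, with $(\1,\1)=1$ and
$$(Y(u,z)v,v')=(v,Y(U(\jmath_z)u,1/z)v').$$}
\end{de}

Conjugating by $\lambda^{\deg}$ shows that $U(g)$ acts on $W_n$ as $g'(0)^n$ plus operators which lower the degree. Over $\C$ the Virasoro algebra provides the operators $U(g)$, and (\ref{huang}) is Huang's formula (\cite{H}, \cite[Section 6.5]{FB}). In that case $U(\jmath_z)=e^{zL(1)}(-z^{-2})^{L(0)}$, so (3) is the usual invariance.

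\begin{lem}\label{radical}
Let $W$ be of type $\kappa$ over a field, and let $I$ be the radical of its form. Then $I$ is an ideal and is the largest proper graded submodule. The quotient $L=W/I$ is irreducible as a weak module. Moreover $U(g)$ preserves $I$ for $g=\lambda z/(1+az)$.
\end{lem}

\pf By (3), $I$ consists of the $v$ such that $(\1,u_nv)=0$ for all $u,n$. So it is a graded submodule which contains every graded submodule missing $\1$. Taking $v=v'=\1$ in (3) shows that the indicated $U(g)$ fix the functional $(\1,\cdot)$. So does the translation operator $u\mapsto Y(u,x)\1$. These operators normalize the vertex operators, hence preserve $I$. Skew symmetry now shows that $I$ is an ideal.

If $v\notin I$, let $n$ be the largest degree in which the component of $v$ is not in $I$. A suitable combination of modes of degree $-n$ sends $v$ into $\1+I$. \qed

\medskip
We call $L$ the \emph{simple quotient} of $W$.

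The Jacobi identity is insensitive to changes of variable. Indeed, it says that $Y(u,z)Y(v,w)m$, $Y(v,w)Y(u,z)m$ and $Y(Y(u,z-w)v,w)m$ are the three expansions of one element of $M[[z,w]][z^{-1},w^{-1},(z-w)^{-1}]$, while (\ref{huang}) gives
$$Y(U(g_z)u,g(z)-g(w))U(g_w)v=U(g_w)Y(u,z-w)v.$$
Suppose that $B$ is an artinian local algebra over the ground field, and that $g\in B[[z]]$ has $g(0)$ nilpotent and $g'(0)$ invertible. If $U(g_z)$ preserves $I$, it follows that
$$Y^g(u,z)=Y(U(g_z)u,g(z))$$
makes $M\otimes B$ a weak $L$-module whenever $M$ is one. We say that an operator $\rho$ \emph{implements} $g$ on $M$ if $\rho Y(u,z)\rho^{-1}=Y^g(u,z)$.

In the same way, the formula in (3) defines the contragredient $M'$ of a graded module which is bounded below with finite dimensional homogeneous subspaces (cf. \cite{LM2}). We have $L'\cong L$.

Now let $V$ be a strongly rational vertex operator algebra over $\C$ and $R\subset\C$ a finitely generated subring. An \emph{$R$-form} of $V$ is a graded vertex $R$-subalgebra $V_R$ containing the Virasoro element $\omega$, with $V_R\cap V_0=R\1$ and $\C\otimes_RV_R=V$. We assume that $V_R$ is finitely generated as a vertex algebra.

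Such forms exist. Take finitely many homogeneous strong generators of $V$, including $\omega$, and let $R$ contain the coefficients of their operator product expansions. The normally ordered monomials span a vertex algebra over $R$. Their linear relations are defined over the fraction field of $R$, since their Gram matrices are.

\begin{prop}\label{spread}
After a nonzero element of $R$ is inverted, $V_R$ is of type $\kappa$ for some $\kappa$. Given $C\ge0$, the element can be chosen so that the following holds for every homomorphism from $R$ to a field $\F$. If $L$ is the simple quotient of $V_\F$, then every graded surjection of $L$-modules $E\to L$ with $E(n)=0$ for $n<-C$ splits.
\end{prop}

\pf We invert finitely many elements of $R$ without further comment. Choose a finite set $S\subset V_R$ of homogeneous vectors of positive degree which generates $V_R$ and spans $\oplus_{n>0}V_n$ modulo $C_2(V)$. The monomials $u^1_{-n_1}\cdots u^l_{-n_l}\1$ with $u^i\in S$ and $n_i\ge1$ span $V$. We may assume that their $R$-span contains $u_nv$ for $u,v\in S$ and $n\ge0$. By the commutator and iterate formulas, and induction on $\sum\deg u^i$, this span is a subalgebra. So it equals $V_R$.

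The commutative algebra $V_R/C_2(V_R)$ is generated by $S$. Its generators become nilpotent over $\C$, so we may assume that they are nilpotent. This gives (1).

For $u\in S$ and the universal series $g$, the vector $U(g)u$ has finitely many coefficients, and we may assume that they lie in $V_R$. By (\ref{huang}) and induction the same holds for all monomials. This gives (2). The invariant form is then $R$-valued, which gives (3).

The module $\C\otimes_RP_C$ is completely reducible because $V$ is rational. So it contains a vacuum-like vector of degree $0$ which maps to $\1$ under the canonical map to $V$. This is a system of linear conditions over the fraction field of $R$, so we may take the vector from an element $m\in P_C(0)$. Only finitely many of the vectors $u_nm$ with $u\in S$ and $n\ge0$ can be nonzero, and they are torsion. So we may assume that $m$ is vacuum-like in $P_C$.

Finally, map $P_C$ to $E$ by sending the generator to a lift of $\1$ of degree $0$. The image of $m$ is a vacuum-like lift of $\1$, and it gives the splitting. \qed

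\section{Finite length}

In Sections 3--6, $\F$ is an algebraically closed field of odd characteristic $p$, $W$ is of type $\kappa$ over $\F$, and $L=W/I$. Modules are $L$-modules. We fix a finite set $S\subset L$ of homogeneous vectors, of degrees between $1$ and $\kappa$, which spans $\oplus_{n>0}L_n$ modulo $C_2(L)$.

The first part of the next lemma is the spanning set of \cite{GN} and \cite{Bu}; see also \cite{G2}.

\begin{lem}\label{span}
Let $M$ be a weak module generated by $m$. Choose $N\ge0$ such that $u_nm=0$ for $u\in S$ and $n\ge N$.

(1) A product of modes of total degree $d$, applied to $m$, is a linear combination of monomials
$$u^1_{n_1}\cdots u^l_{n_l}m,\qquad u^i\in S,\quad n_1<\cdots<n_l<N,$$
of total degree $d$.

(2) There are finitely many monomials $m^j$ such that the vectors $a_{-1}m^j$, $a\in L$, span $M$.
\end{lem}

\pf Let $M_r$ be the span of the vectors $a^1_{n_1}\cdots a^l_{n_l}m$ with $\sum\deg a^i\le r$. Let $a_n$ act on $\gr M=\oplus M_r/M_{r-1}$, raising $r$ by $\deg a$. By the commutator and iterate formulas these operators commute, vanish for $a\in C_2(L)$, and satisfy $(a_{-1}b)_{n+1}=\sum_{i+j=n}a_ib_j$. So $\gr M$ is spanned by commutative monomials in the $u_n$ with $u\in S$ and $n<N$.

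If an index is repeated, use
$$u_nv_n=(u_{-1}v)_{2n+1}-\sum_{i+j=2n,\ i\ne n}u_iv_j.$$
This produces shorter monomials, and monomials with the same length and index sum but a larger sum of squares of indices. The process stops because the indices are less than $N$. It preserves the total degree. Induction on $r$ gives (1).

The process never decreases $\sum_{n_i\ge0}(n_i+1)$, which is at most $J=N(N+1)/2$ for the monomials in (1). So a monomial with more than $J$ nonnegative indices vanishes in $\gr M$. Let the $m^j$ be the monomials with at most $J$ factors and all indices in $[0,N)$.

For $a=u^1_{-n_1}\cdots u^l_{-n_l}\1$ with $n_i\ge1$, the operator $a_{-1}$ equals $u^1_{-n_1}\cdots u^l_{-n_l}$ plus terms in the same $u^i$ having a nonnegative index. Now (2) follows by induction on $r$ and descending induction on the number of nonnegative indices. \qed

\medskip
The monomials in (1) have total degree bounded below, and finitely many have any given degree. So finitely generated graded modules are bounded below with finite dimensional homogeneous subspaces. Also, every cyclic weak module is a quotient of some $P_C$. For a finitely generated graded module $M$ and any $N\ge0$ we obtain
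\begin{equation}\label{cof}
M(n)\subset\sum_{u\in S,\ j>N}u_{-j}M\qquad\text{for large }n.
\end{equation}

From now on an \emph{irreducible} module is an irreducible graded module, normalized to begin in degree $0$. Applying the lemma with $N=\kappa$ to a vector of degree $0$, we see that for irreducible $M$ the inclusion (\ref{cof}) holds with $N=0$ for all
$$n>D:=\kappa^2/2.$$
Every nonzero vector of such a module can be moved to a nonzero vector of $M(0)$. Hence $M$ is irreducible as a weak module, and $M(0)$ is the common kernel of the operators of negative degree. So homomorphisms between irreducible modules are graded, and endomorphisms are scalars.

\begin{prop}\label{length}
Every finitely generated graded module has finite length.
\end{prop}

\pf Write $\chi_M(q)=\sum\dim M(n)q^n$. Let $X$ be any graded module which begins in degree $0$ and has finite dimensional homogeneous subspaces. We first show that
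\begin{equation}\label{growth}
\dim L_{\le n}\le\dim X_{\le n+\kappa\sqrt{2n}}.
\end{equation}

Choose $x_0\in X(0)$ and $x'\in X(0)^*$ with $\langle x',x_0\rangle=1$. For $x\in X$ define $\phi_x\in L^*$ by $\phi_x(v)=\langle x',Y(v,1)x\rangle$. Suppose that $\deg a\le\kappa$ and that $a_m$ lowers degrees by $e\ge1$. Put $f=(w-1)^mw^{-e-1}$. At infinity $f$ involves only powers $w^j$ with $j\le\deg a-2$, and $x'$ kills the images of the corresponding modes. The Jacobi identity therefore gives
$$\phi_x\bigl(\Res_{w=1}fY(a,w-1)v\bigr)=-\phi_{\tilde x}(v),\qquad \tilde x=\Res_{w=0}fY(a,w)x.$$
The operator on the left is $a_m$ plus modes which lower degrees further. The operator on the right raises degrees by at most $e+\kappa$.

By Lemma \ref{span}, $L_n$ is spanned by monomials of length $l\le\sqrt{2n}$. Since the form on $L$ is nondegenerate, $L_n^*$ is spanned by functionals $v\mapsto(\1,a^1_{m_1}\cdots a^l_{m_l}v)$ with $l\le\sqrt{2n}$ and with factors as above. Iterating the last identity from $x_0$, we realize such a functional as the restriction of a $\phi_x$ which vanishes on $L_{<n}$, with $x\in X_{\le n+\kappa l}$. This proves (\ref{growth}).

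Put $q=e^{-t}$. Lemma \ref{span} gives $\chi_L(q)\le\prod_{j\ge1}(1+|S|q^j)\le e^{|S|/t}$. For $n_0=(4|S|+2)/t^2$ it follows that
$$\sum_{n>n_0}\dim L_{\le n}\,q^n\le q^{n_0/2}\frac{\chi_L(q^{1/2})}{1-q^{1/2}}\le\frac{e^{-1/t}}{1-q^{1/2}},$$
which tends to $0$ with $t$. So for small $t$ the terms with $n\le n_0$ contribute at least half of $\chi_L(q)/(1-q)$. By (\ref{growth}),
$$\chi_L(q)\le2q^{-\lceil\kappa\sqrt{2n_0}\rceil}\chi_X(q)\le c\,\chi_X(q)$$
for $q$ near $1$, with $c$ independent of $X$.

If $M$ is finitely generated, Lemma \ref{span}(2) gives $\chi_M(q)\le c_M\chi_L(q)$ for $q$ near $1$. A strictly increasing chain of graded submodules, whose quotients begin in degrees $d_1,\dots,d_l$, therefore satisfies $\sum q^{d_i}\le c\,c_M$. Letting $q\to1$ bounds $l$. \qed

\begin{cor}\label{finite}
There are finitely many irreducible modules. For two of them, only finitely many relative shifts of the gradings admit a nonsplit graded extension.
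\end{cor}

\pf Every irreducible module is a quotient of $P_0$. So is every nonsplit extension in which the quotient begins in degree $0$ and the submodule begins in a degree $d\ge0$. This bounds $d$, because $P_0$ has finite length. The case $d<0$ follows by taking contragredients. \qed

\section{Coordinate changes on the simple quotient}

There is no formal reason for all of $\G$ to preserve $I$, since $U(g)$ need not fix the functional $(\1,\cdot)$. In this section we find enough elements which do preserve $I$. For $\gamma\in\Z_p^\times$ put $[\gamma](z)=(1+z)^\gamma-1$.

We recall the Tate curve $\eta^2+\xi\eta=\xi^3+a_4\xi+a_6$ over $\F((q))$ \cite[Chapter V]{S}. It is parametrized by series $\xi(w),\eta(w)\in\F[w^{\pm1},(w-1)^{-1}][[q]]$ which are invariant under $w\mapsto qw$. Its invariant differential is $\varpi=d\xi/(2\eta+\xi)=dw/w$. The formal group law $\oplus$ in the parameter $t=-\xi/\eta$ is defined over $F_0=\F(a_4,a_6)$. We have $t=\theta(w-1)$, where $\theta\in\G(\F((q)))$ is an isomorphism from the multiplicative formal group to $\oplus$.

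All such isomorphisms have the form $\theta\circ[\gamma]$, and their coefficients are separable algebraic over $F_0$. So the absolute Galois group of $F_0$ acts on them through a character with values in $\Z_p^\times$. The $j$-invariant is transcendental over $\F$, and Igusa's theorem (\cite{I}, \cite[Theorem 4.3]{K}) implies that this character has open image. The image remains open over every finitely generated extension of $F_0$.

\begin{prop}\label{igusa}
There is $s_0\ge1$ such that $U([\gamma])I=I$ for all $\gamma\in1+p^{s_0}\Z_p$.
\end{prop}

\pf Write $v[m]=v_{\deg v-1+m}$, and define $\tau:W\to\F((q))$ by $\tau(v)=\tr_Lv[0]q^{\deg}$. Then $\tau(I)=0$ and $\tau(\1)\ne0$.

We first check, as in \cite{Z}, that $\tau$ kills
\begin{equation}\label{ell}
\Res_{w=1}f(w)Y(w^{\deg}u,w-1)v\,\frac{dw}{w},\qquad f\in\F[\xi,\eta].
\end{equation}
Let $\sum c_m^+w^m$ and $\sum c_m^-w^m$ be the expansions of $f$ for $1<|w|<|q|^{-1}$ and for $|q|<|w|<1$. Periodicity gives $c_m^+=q^mc_m^-$. By the Jacobi identity, applied to each power of $q$, the zero mode of (\ref{ell}) is
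$$\sum_m\bigl(c_m^+u[m]v[-m]-c_m^-v[-m]u[m]\bigr).$$
Its trace against $q^{\deg}$ converges $q$-adically. It vanishes because
$$\tr u[m]v[-m]q^{\deg}=q^{-m}\tr v[-m]u[m]q^{\deg}.$$

Put $\ell_t(y)=(t\oplus y)-t$. The corresponding series for the multiplicative group is $wy$. Since $\theta$ is a homomorphism, (\ref{huang}) shows that $U(\theta)$ carries the span of the vectors (\ref{ell}) over $\F((q))$ onto the span of the vectors
\begin{equation}\label{alg}
\Res_tf\,Y(U(\ell_t)u,t)v\,\varpi,\qquad f\in\F[\xi,\eta],\quad u,v\in W.
\end{equation}
So $\tau_0=\tau\circ U(\theta)^{-1}$ kills the vectors (\ref{alg}), which are defined over $F_0$.

For each $n\ge2$ some $f$ has a pole of order exactly $n$. The vector (\ref{alg}) is then a nonzero multiple of $u_{-n}v$ plus terms of lower degree. Hence $\tau_0(W)$ lies in the $F_0$-span of $\tau_0(W_{\le\kappa})$, and so in a finitely generated extension $F$ of $F_0$.

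Choose $s_0$ such that the Galois image over $F$ contains $1+p^{s_0}\Z_p$. For $\gamma$ in this group there is an automorphism $\sigma$ of an algebraic closure of $\F((q))$ which fixes $F$ and sends $\theta$ to $\theta\circ[\gamma]$. Applying $\sigma$ to $\tau=\tau_0\circ U(\theta)$ gives
$$\sigma\circ\tau=\tau\circ U([\gamma])\qquad\text{on }W.$$
Thus $\tau$ kills $U([\gamma])I$, which is a submodule of $W$ by (\ref{huang}). If it were not contained in $I$, Lemma \ref{radical} would give $I+U([\gamma])I=W$, and so $\tau=0$. Hence $U([\gamma])I\subset I$. The same holds for $\gamma^{-1}$. \qed

\section{Conformal weights}

Let $\Gamma$ consist of $-1$ and the integers $1+p^s$ with $s\ge s_0$. For $\gamma\in\Gamma$ put
$$g_a(z)=g_a^\gamma(z)=\frac{(1+az)^\gamma-1}{\gamma a}.$$
For $\gamma=-1$ this is $z/(1+az)$. For $\gamma>0$ it is congruent to $z$ modulo $a^{\gamma-2}$. In all cases
\begin{equation}\label{germ}
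g_a(z+x)=g_a(x)+(1+ax)^{\gamma-1}g_{a/(1+ax)}(z).
\end{equation}

For $\gamma>0$ and $a\in\F^\times$, the series $g_a$ is conjugate to $[\gamma]$ by a scaling. So Lemma \ref{radical} and Proposition \ref{igusa} show that $U(g_a)$ preserves $I$ identically in $a$. By (\ref{germ}), so does $U((g_a)_z)$. Hence we can twist modules by $g_a$. Identities in the formal variables $a,x,y$ are read modulo arbitrarily high powers of these variables.

\begin{de}
{\rm A \emph{weighted space} is a vector space graded by a coset of $\Z$ in $\Z_p$, together with constants $\beta_\gamma\in\Z_p$ and operator series $T(x)$ and $G_\gamma(a)$, $\gamma\in\Gamma$, subject to the following conditions. The series have constant term $1$. The coefficient of $x^j$ has degree $j$, and that of $a^j$ has degree $-j$. We have $T(x)T(y)=T(x+y)$, and $G_\gamma(a)\equiv1\pmod{a^{\gamma-2}}$ for $\gamma>0$. Finally,
\begin{equation}\label{rel}
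G_\gamma(a)T(x)=T(g_a(x))\,(1+ax)^{(\gamma-1)\deg+\beta_\gamma}\,G_\gamma\Bigl(\frac a{1+ax}\Bigr).
\end{equation}
The number $h=-\beta_{-1}/2\in\Z_p$ is its \emph{weight}.}
\end{de}

\begin{lem}\label{weights}
Every irreducible module $M$ is a weighted space in such a way that $T(x)$ implements $z+x$ and $G_\gamma(a)$ implements $g_a^\gamma$. Its weight $h_M$ satisfies $h_{M'}=h_M$, and $h_L=0$.
\end{lem}

\pf Give $a$ degree $1$. The twist by $g_a$ makes $M[a]$ a graded module, with $M[a]/aM[a]=M$. By Proposition \ref{length} it contains an irreducible submodule. After dividing by a power of $a$, we may assume that this submodule maps isomorphically to $M$. The inverse isomorphism is $G_\gamma(a)$. Since $\jmath\circ g^{-1}_a\circ\jmath$ is translation by $a$, where the superscript denotes $\gamma=-1$, the inverse transpose of $G_{-1}(x)$ on $M'$ is an operator $T(x)$ on $M$.

Two operators which implement the same series differ by a scalar. By homogeneity this gives $T(x)T(y)=T(x+y)$, the same law for $G_{-1}$, and the congruence for $G_\gamma$.

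By (\ref{germ}), it also gives (\ref{rel}) with some scalar series $\varepsilon(ax)$ in place of $(1+ax)^{\beta_\gamma}$. Apply this relation to $T(x)T(y)=T(x+y)$. We obtain
$$\varepsilon(ax)\,\varepsilon\Bigl(\frac{ay}{1+ax}\Bigr)=\varepsilon(ax+ay).$$
So $\varepsilon$ is a character of the formal multiplicative group, and $\varepsilon(u)=(1+u)^{\beta_\gamma}$ for a unique $\beta_\gamma\in\Z_p$.

The map from $M(0)$ to itself obtained by projecting $G_{-1}(a)T(x)$ is $(1+ax)^{-2h_M}$. Transposing gives $h_{M'}=h_M$. For $M=L$ all the operators fix $\1$, so $h_L=0$. \qed

\medskip
We call $h_M$ the \emph{conformal weight} of $M$. The next lemma is the reason for Section 4.

\begin{lem}\label{onedegree}
A weighted space which is nonzero in only finitely many degrees is concentrated in degree $-h$.
\end{lem}

\pf For large $\gamma$ we have $G_\gamma(a)=1$ for degree reasons. Then (\ref{rel}) shows that $T(x-g_a(x))$ preserves degrees. Since $x-g_a(x)\ne0$, this forces $T(x)=1$. Now take $\gamma=-1$ in (\ref{rel}). Its degree preserving part is $(1+ax)^{-2\deg-2h}=1$. \qed

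\begin{prop}\label{ext}
Let $0\to M^1\to E\to M^2\to0$ be a nonsplit graded extension of shifts of irreducible modules. Then the lowest degree of $M^1$ in $E$, minus that of $M^2$, equals $h_{M^1}-h_{M^2}$. Moreover, $z/(1+az)$ is implemented on $E$ by a homogeneous series inducing $G_{-1}(a)$ on $M^1$ and $M^2$.
\end{prop}

\pf Normalize both modules to begin in degree $0$. A cocycle is a family $b(u,z)\in\Hom(M^2,M^1((z)))$ such that
$$\begin{pmatrix}Y(u,z)&b(u,z)\\0&Y(u,z)\end{pmatrix}$$
is a module structure. Say that $b$ has degree $d$ if $b(u)_n$ has degree $\deg u-n-1+d$. Let $\E(d)$ be the space of such cocycles modulo coboundaries. It classifies the extensions in which $M^1$ begins $d$ degrees below $M^2$. By Corollary \ref{finite}, $\E=\oplus\E(d)$ is nonzero in only finitely many degrees.

If $g$ is implemented on $M^i$ by $\rho_i$, define $g\cdot b$ by
$$(g\cdot b)(U(g_z)u,g(z))=\rho_1\,b(u,z)\,\rho_2^{-1}.$$
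This amounts to twisting the extension by $g^{-1}$ and conjugating, so it preserves cocycles and coboundaries. It is compatible with composition when the implementing operators are composed. The scaling by $\lambda$ acts on $\E(d)$ as $\lambda^d$.

So $z+x$ and the $g_a^\gamma$ make $\E$ a weighted space, with $\beta_\gamma=\beta_\gamma(M^1)-\beta_\gamma(M^2)$. By Lemma \ref{onedegree} it is concentrated in degree $h_{M^2}-h_{M^1}$. In particular $G_{-1}(a)$ acts trivially on $\E$, which is the last assertion. \qed

\section{Conformal blocks}

Let $K$ be an extension field of $\F$. Place finitely generated graded modules $M_1,\dots,M_n$ at distinct points $z_i\in K$, and put $\M=\otimes M_i$. For a rational function $f(w)$ with no finite poles other than the $z_i$, define
$$u(f)=\sum_i\Res_{w=z_i}f(w)Y_{M_i}(u,w-z_i)$$
on $\M\otimes K$. Write $\deg f$ for the order of the pole of $f$ at infinity.

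Let $Q_N(\M)$ be the space of linear maps $\lambda:\M\to K$ such that $\lambda u(f)=0$ whenever $\deg f<\deg u-1-N$. Put $Q(\M)=\bigcup_NQ_N(\M)$. This is the construction of Huang and Lepowsky \cite{HL}. For $\lambda\in Q_N$ the functional $\lambda u(f)$ extends by continuity to all $f\in K((1/w))$.

By the residue theorem, the series
$$\lambda(Y_{M_i}(u,w-z_i)m)\qquad\text{and}\qquad\sum_j\lambda(u(w^j)m)w^{-j-1}$$
are the expansions at $z_i$ and at infinity of a single rational function $\lambda(u;w;m)$. It has no other poles, and its degree is at most $N-\deg u$.

We call $\lambda\in Q_0$ a \emph{block} if $\lambda(U(\jmath_z)u;1/z;m)$ is always regular at $z=0$. Equivalently, $\lambda$ kills $\sum u^i(f_i)$ whenever $\sum u^i\otimes f_i\,dw$ is regular at infinity, the coordinate being changed to $1/w$ by $U(\jmath_w)$.

\begin{lem}\label{Q}
(1) Each $Q_N(\M)$ is finite dimensional. These spaces, and the space of blocks, commute with extension of $K$. If the $M_i$ are irreducible, a block is determined by its values on tensors whose factors have degree at most $D$.

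(2) The formula $Y(u,z)\lambda=\sum_j\lambda\circ(U(\jmath_z)u)(w^j)\,z^{j+1}$ makes $Q(\M)$ a weak module. Its vacuum-like vectors are the blocks.

(3) If $\lambda$ is a block and $z_0$ is a further point, then $v\otimes m\mapsto\lambda(v;z_0;m)$ is a block with $L$ placed at $z_0$.
\end{lem}

\pf For $u\in S$ and $j>N$, the relation $\lambda u((w-z_i)^{-j})=0$ replaces a tensor whose $i$th factor is $u_{-j}m_i$ by tensors of smaller total degree. Together with (\ref{cof}) this gives (1). Note that the coefficients are polynomials in the $(z_i-z_l)^{-1}$.

The commutator formula shows that $\lambda u(w^j)\in Q$ if $\lambda\in Q$. Given $u,v$, choose $e$ such that $(w_1-w_2)^e$ kills $[Y(u,w_1),Y(v,w_2)]$, and consider
$$\Psi=(w_1-w_2)^e\lambda(u;w_1;Y_{M_1}(v,w_2-z_1)m).$$
This is a Laurent series in $w_2-z_1$ whose coefficients are rational in $w_1$. Their poles at the $z_i$ have bounded order by locality, and their poles at infinity have bounded order. So the coefficients span a finite dimensional space. By locality again, the expansion of $\Psi$ at $w_1=z_1$ has coefficients which are rational in $w_2$. Hence $\Psi$ is a rational function.

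The expansions of $\Psi/(w_1-w_2)^e$ at $w_1=z_i$, at $w_1=w_2$ and at $w_1=\infty$ are
$$\lambda(v;w_2;Y_{M_i}(u,w_1-z_i)m),\qquad\lambda(Y(u,w_1-w_2)v;w_2;m),$$
$$\sum_j(\lambda u(w^j))(v;w_2;m)\,w_1^{-j-1}.$$
Each of these is checked by expanding at $w_2=z_1$ and using the Jacobi identity in $M_1$. The construction is symmetric in $u$ and $v$. So the expansions at infinity in the two orders, and along the diagonal, give the Jacobi identity in $Q$ after the change of variable $\jmath$. This proves (2). Setting $w_2=z_0$ proves (3). \qed

\medskip
Blocks are covariant under M\"obius transformations $g$. Suppose that $\rho_i$ implements $g_{z_i}$ on $M_i$, and put $\rho=\otimes\rho_i$. If $\phi$ is a block at the points $g(z_i)$, then $\phi\circ\rho$ is a block at the points $z_i$, with functions $\phi(U(g_w)u;g(w);\rho m)$. Moving two points to $\infty$ and $0$ in the same way identifies
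\begin{equation}\label{two}
\{\text{blocks on }X_1\otimes X_2\}=\Hom(X_2,X_1').
\end{equation}
By Lemma \ref{weights} and Proposition \ref{ext}, this applies to irreducible modules and to nonsplit extensions of two irreducible modules. It is compatible with the inclusions and projections of such extensions.

Whenever we write $Q(X_1\otimes X_2)$, we take $K=\F$ and place $X_1$ at $1$ and $X_2$ at $0$. If both modules are irreducible, put $\rho(x)=(T(x)\otimes1)(1+x)^{\deg}$, using the total degree. Then
$$\rho(x)u(f)\rho(x)^{-1}=(1+x)^{\deg u-1}u\bigl(f(w/(1+x))\bigr).$$
So $\lambda\mapsto\lambda\rho(x)$ is a representation of the formal multiplicative group on each $Q_N$. Such a representation is a direct sum of characters $(1+x)^\alpha$ with $\alpha\in\Z_p$, and we call these $\alpha$ its \emph{exponents}. The modes shift exponents by their degrees. Thus $Q(X_1\otimes X_2)$ is a direct sum of graded modules, one for each coset of $\Z$.

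\begin{lem}\label{exponents}
Let $X_1,X_2$ be irreducible. Every exponent of $Q(X_1\otimes X_2)$ lies in $h_Z-h_{X_1}-h_{X_2}+\Z_{\ge0}$ for some irreducible $Z$.
\end{lem}

\pf Consider a graded map $Z'\to Q$, with $Z$ irreducible, which sends $Z'(0)$ to exponent $\alpha$. Let $\Y_j:X_1\otimes X_2\to Z(j)$ be the components of its transpose, and put
$$\Y(m_1,z)m_2=\sum_jz^{\alpha+j-\deg m_1-\deg m_2}\Y_j(m_1\otimes m_2).$$
The homomorphism property is equivalent to the Jacobi identity for $\Y$. The condition $\Y_j\rho(x)=(1+x)^{\alpha+j}\Y_j$ is equivalent to
\begin{equation}\label{hor}
\Y(T(y)m_1,z)=\Y(m_1,z+y).
\end{equation}
Let $\E(-\alpha)$ be the space of these operators, and let $\E$ be the sum over a coset of $\Z$. Only finitely many $\alpha$ occur, because $Z'(0)$ maps into $Q_0$.

Let $g$ be a translation, a scaling or some $g_a^\gamma$. Let $\rho_Z$ and $\rho_2$ be the operators which implement it on $Z$ and $X_2$. Implement $g_z$ on $X_1$ by $\rho_1(z)$, which in the three cases is
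$$1,\qquad\lambda^{\deg},\qquad(1+az)^{(\gamma-1)\deg+\beta_\gamma(X_1)}G_\gamma\Bigl(\frac a{1+az}\Bigr).$$
Define $g\cdot\Y$ by
$$(g\cdot\Y)(\rho_1(z)m_1,g(z))=\rho_Z\,\Y(m_1,z)\,\rho_2^{-1}.$$
The Jacobi identity is preserved, as in Section 2. So is (\ref{hor}), because (\ref{rel}) gives
$$\rho_1(z)T(y)=T(g(z+y)-g(z))\rho_1(z+y).$$

A scaling $\lambda\equiv1$ acts on $\E(-\alpha)$ as $\lambda^{-\alpha}$. For $\gamma>0$ we have $\rho_1(z)\equiv1\pmod{a^{\gamma-2}}$, since (\ref{rel}) implies this congruence for $(1+az)^{\beta_\gamma}$. Now compose $g$'s according to the two sides of (\ref{germ}). The resulting operators on $Z$, $X_1$ and $X_2$ differ by the respective factors $(1+ax)^{\beta_\gamma}$. Hence $\E$ is a weighted space with
$$\beta_\gamma=\beta_\gamma(Z)-\beta_\gamma(X_1)-\beta_\gamma(X_2).$$
Lemma \ref{onedegree} gives $\alpha=h_Z-h_{X_1}-h_{X_2}$.

Every homogeneous vector of $Q$ lies in a graded submodule of finite length. By Proposition \ref{ext}, this submodule is a direct sum of pieces on each of which the number
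$$(\text{lowest exponent})-(\text{conformal weight})$$
is the same for all composition factors. Each piece has an irreducible submodule. By what we have just shown, the number is therefore $-h_{X_1}-h_{X_2}$. \qed

\medskip
We next let two points collide. Place $X_1$ at $\e$, $X_2$ at $0$, and $\M$ at points $z_i\in K^\times$. For a functional $\phi$ with values in $K((\e))$ put
$$\phi^\flat(y\otimes m)=\e^{\deg y}\phi(y\otimes m),\qquad y\in X_1\otimes X_2,\quad m\in\M.$$
The relation given by $u\otimes f$ becomes
\begin{equation}\label{ward}
\phi^\flat\bigl(\e^{1-\deg u}u(f(\e w))y\otimes m\bigr)+\phi^\flat(y\otimes u(f)m)=0,
\end{equation}
where the first operator is taken at the points $1$ and $0$.

\begin{lem}\label{sew}
Let $\phi$ be a block on $X_1\otimes X_2\otimes\M$ over $K((\e))$, and write $Q=Q(X_1\otimes X_2)$.

(1) All values of $\phi^\flat$ lie in $\e^{-c}K[[\e]]$ for some $c$. For such a $c$, the coefficient of $\e^i$ in $\phi^\flat(\cdot\otimes m)$ lies in $Q_{i+c}\otimes K$.

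(2) For a homomorphism $\pi:Q\to L'$, the formula
$$(\pi_*\phi)(m)=\langle\pi\phi^\flat(\cdot\otimes m),\1\rangle$$
defines a block on $\M$ over $K((\e))$.

(3) For a homomorphism $\iota:L'\to Q$ and a block $\psi$ on $\M$ over $K$, the formula
$$(\iota\#\psi)^\flat(\cdot\otimes m)=\sum_i\e^i\,\iota\bigl(\psi(\cdot\,;0;m)|_{L_i}\bigr)$$
defines a block on $X_1\otimes X_2\otimes\M$. It is nonzero if $\iota$ and $\psi$ are nonzero. If $\pi\iota=1$, then $\pi_*(\iota\#\psi)=\psi$.
\end{lem}

\pf (1) For $u\in S$ and $j\ge1$, use (\ref{ward}) with $f$ equal to
$$\e^{j+\deg u-1}w^{-j},\qquad\e^{j+\deg u-1}(w-\e)^{-j},\qquad w^{\deg u-1}(w-z_i)^{-j}.$$
These relations remove $u_{-j}$ from any factor and lower the total degree, with coefficients in $K[[\e]]$. By (\ref{cof}), all values of $\phi^\flat$ are $K[[\e]]$-combinations of finitely many of them.

Now let $f_1$ have finite poles only at $0$ and $1$, with $\deg f_1=\deg u-1-e$ and $e\ge1$. Taking $f(w)=f_1(w/\e)$ in (\ref{ward}) gives $\phi^\flat(u(f_1)y\otimes m)\in\e^{e-c}K[[\e]]$. This is the second assertion.

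(2) If $f$ has finite poles only at the $z_i$, then $f(\e w)$ involves only nonnegative powers of $w$. For $j\ge0$ we have
$$\langle\pi(\lambda u(w^j)),\1\rangle=\langle\pi\lambda,u_j\1\rangle=0.$$
So the first term of (\ref{ward}) is killed.

(3) Let $\Y:X_1\otimes X_2\to\prod L_i$ be the transpose of $\iota$. Expand $f=\sum\e^if_i$, where the $f_i$ have finite poles only at $0$ and the points of $\M$. Since $\iota$ is a homomorphism,
$$\e^{\deg}\Y\circ\e^{1-\deg u}u(f(\e w))=\sum_i\e^i\Res_{w=0}f_i(w)Y(u,w)\circ\e^{\deg}\Y.$$
For each power of $\e$ this is an identity between finite sums. Regularity at infinity passes to the coefficients of the expansion in $\e$. So the relations (\ref{ward}) follow from Lemma \ref{Q}(3). The last two statements follow from the constant term in $\e$, since $\psi(\1;0;m)=\psi(m)$. \qed

\medskip
We can now bound the conformal weights. The proof is the Fuchs relation for a connection with divided powers (cf. \cite{Gi}).

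\begin{thm}\label{bound}
The conformal weight of every irreducible $L$-module is a rational number, and it is at least $-3\kappa^2$.
\end{thm}

\pf Let $\ell:\Q_p\to\Q$ be any $\Q$-linear map with $\ell(1)=1$. Choose an irreducible module $X$ which minimizes $\ell(h_X)$, and write $h=h_X$. It suffices to prove $\ell(h)\ge-6D$. Indeed, an irrational weight could be given an arbitrarily negative value by a suitable $\ell$.

Place $X$ at a variable point $z$, and place $X',X,X'$ at distinct points $z_1,z_2,z_3\in\F^\times$. Let $\B$ be the space of blocks over $\F(z)$. Its dimension $r$ is positive by (\ref{two}) and Lemma \ref{sew}(3). Choose tensors $e_1,\dots,e_r$ with homogeneous factors of degree at most $D$, and a basis $\phi_1,\dots,\phi_r$ of $\B$, such that $\phi_j(e_i)=\delta_{ij}$. Put $\delta=\phi_1\wedge\cdots\wedge\phi_r$.

Let $T$ act on the first factor, and define
$$(\nabla(x)\phi)(m)=\phi(T(-x)m)|_{z\mapsto z+x}.$$
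Since $T(x)$ implements translation, $\nabla(x)$ maps $\B$ to $\B[[x]]$. Also $\nabla(x)\nabla(y)=\nabla(x+y)$. Write $\nabla(x)\delta=c(z,x)\delta$.

Modulo $x^{p^s}$, the function $c$ is a descent datum for $\F(z)$ over $\F(z^{p^s})$. By faithfully flat descent there is $F_s\in\F(z)^\times$ with
$$c(z,x)\equiv F_s(z)/F_s(z+x)\pmod{x^{p^s}}.$$

At a point $\zeta$ of the projective line use the parameter $\e=z-\zeta$, or $\e=1/z$ if $\zeta=\infty$. Let $\Theta(x)=\nabla(y)$, where $y$ is the increment of $z$ under $\e\mapsto(1+x)\e$. We shall choose a $\Theta$-stable $\F[[\e]]$-lattice $\Lambda$ in $\B\otimes\F((\e))$. Let $\mu_1,\dots,\mu_r$ be the exponents of $\Theta$ on $\Lambda/\e\Lambda$, and let $\e^n\delta$ generate $\det\Lambda$. Put $\eta_\zeta=n-\sum\mu_i$. Computing the action of $\Theta$ on $\e^n\delta$ gives
\begin{equation}\label{order}
\eta_\zeta\equiv\operatorname{ord}_\zeta F_s\pmod{p^s}.
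\end{equation}
There are three cases.

(a) Let $\zeta$ be finite and different from the $z_j$. Take for $\Lambda$ the blocks with values in $\F[[\e]]$. This is a lattice by the proof of Lemma \ref{Q}(1), and $\Theta\equiv1$ modulo $\e$. So $\eta_\zeta=n\ge0$. For almost all $\zeta$ the $\phi_j$ lie in $\Lambda$, and then $\eta_\zeta=0$.

(b) Let $\zeta=z_j$, and let $X_2$ be the module placed there. After translating $z_j$ to $0$, take for $\Lambda$ the blocks such that $\phi^\flat$ has values in $\F[[\e]]$. This is a lattice by Lemma \ref{sew}(1), and $n\ge-2Dr$. We have
$$(\Theta(x)\phi)^\flat=\phi^\flat|_{\e\mapsto(1+x)\e}\circ\rho(x)^{-1}.$$
Taking constant terms embeds $\Lambda/\e\Lambda$ in a product of copies of $Q_0(X\otimes X_2)$. So each $-\mu_i$ is an exponent of $Q(X\otimes X_2)$. By Lemma \ref{exponents} and the choice of $X$,
$$\ell(\eta_\zeta)\ge r\bigl(-\ell(h)-2D\bigr).$$

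(c) Let $\zeta=\infty$. Apply the M\"obius map $\jmath$, which moves the points to $\e$ and the $1/z_j$. Then $\phi$ corresponds to a block $\tilde\phi$ at the new points. The implementing operator on the first factor is $\rho_z=(-z^{-2})^{\deg}G_{-1}(1/z)$, which is polynomial in $\e$. The others are constant. Let $\Lambda$ consist of the $\phi$ for which $\tilde\phi$ has values in $\F[[\e]]$. Then $n\ge0$. By (\ref{rel}),
$$\rho_{z+y}T(-y)=(1+y/z)^{2h}\,T\bigl(\jmath(z)-\jmath(z+y)\bigr)\rho_z.$$
So $\Theta(x)$ is $(1+x)^{-2h}$ times the operator of case (a) for $\tilde\phi$. Hence $\ell(\eta_\infty)\ge2r\ell(h)$.

The orders of $F_s$ add up to zero, so (\ref{order}) gives $\sum_\zeta\eta_\zeta=0$ in $\Z_p$. Applying $\ell$, we find
$$0\ge3r\bigl(-\ell(h)-2D\bigr)+2r\ell(h),$$
that is, $\ell(h)\ge-6D=-3\kappa^2$. \qed

\section{Rationality}

We first show that the vacuum module controls all the others. The factorial count below is our version of the argument in \cite{EP}.

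\begin{prop}\label{factorial}
Keep the assumptions of Section 3. Suppose that every graded extension of $L$ by a shift of an irreducible module splits. Then $L$ is regular.
\end{prop}

\pf By duality, extensions with $L$ as the submodule also split. Every weak module $Q$ is a sum of quotients of the finite length modules $P_C$. Hence $Q=Q^{\rm vac}\oplus Q^\perp$, where $Q^{\rm vac}$ is a direct sum of copies of $L$ and $Q^\perp$ has no composition factor isomorphic to $L$. All homomorphisms respect this decomposition.

It is enough to show that every graded extension of two irreducible modules splits, since the $P_C$ are then completely reducible. Suppose that $E$ is a nonsplit one, with irreducible submodule $M$. Then every homomorphism $E\to M$ vanishes on $M$. Otherwise one of its homogeneous components would give a splitting. We draw three conclusions from (\ref{two}) and Lemma \ref{Q}(2).

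First, $Q(M'\otimes M)^{\rm vac}$ is a single copy of $L\cong L'$. Let $\iota$ be its inclusion and $\pi$ the projection onto it.

Second, restriction kills the vacuum-like vectors of $Q(M'\otimes E)$. So the composite
\begin{equation}\label{zero}
Q(M'\otimes E)\longrightarrow Q(M'\otimes M)\stackrel{\pi}{\longrightarrow}L'
\end{equation}
is zero.

Third, the identity of $E$ gives a map $\tilde\iota:L'\to Q(E'\otimes E)$. The maps $\tilde\iota$ and $\iota$ have the same composite to $Q(E'\otimes M)$.

Place $M'$ at independent variables $x_1,\dots,x_n$ and $M$ at independent variables $y_1,\dots,y_n$. Let $\B_n$ be the space of blocks over the field generated by these variables, and let $b_n$ be its dimension. By (\ref{two}) and Lemma \ref{Q}(1),
$$b_1\ge1,\qquad b_n\le(\dim M_{\le D})^{2n}.$$
We show that $b_n\ge nb_{n-1}$, which is a contradiction for large $n$.

Let $\B^j\subset\B_n$ consist of the blocks whose pullback along $E'\to M'$ at $x_j$ extends to a block with $E$ in place of $M$ at $y_1$. The formation of this subspace commutes with field extensions.

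Fix $l$, translate $y_1$ to $0$, and put $x_l=\e$. Let $K$ be the field generated by the variables other than $x_l$. Lemma \ref{sew}(2) gives a linear map
$$\pi_*:\B_n\otimes K((\e))\longrightarrow\B_{n-1}\otimes K((\e)).$$

For a block $\psi$ on the remaining points, $\tilde\iota\#\psi$ extends the pullback of $\iota\#\psi$. So $\iota\#\psi$ lies in $\B^l\otimes K((\e))$. Since $\pi_*(\iota\#\psi)=\psi$, this subspace maps onto $\B_{n-1}\otimes K((\e))$.

Now let $j\ne l$ and $\phi\in\B^j\otimes K((\e))$. The extended block has $E'$ at $x_j$, $M'$ at $x_l$ and $E$ at $y_1$. Apply Lemma \ref{sew}(1) to it, and use the surjectivity of $E'\to M'$. We see that every coefficient of $\phi^\flat(\cdot\otimes m)$ comes from $Q(M'\otimes E)\otimes K$. By (\ref{zero}), $\pi_*\phi=0$.

Therefore $\B^l$ has dimension at least $b_{n-1}$ modulo $\sum_{j\ne l}\B^j$. This holds for each $l$, so $b_n\ge nb_{n-1}$. \qed

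\medskip
We obtain a criterion which is valid in every odd characteristic, with a bound that does not involve the characteristic.

\begin{thm}\label{criterion}
Let $W$ be of type $\kappa$ over an algebraically closed field of odd characteristic, and let $L$ be its simple quotient. The following are equivalent.

(1) $L$ is regular.

(2) $L$ is rational.

(3) Every graded surjection of $L$-modules $E\to L$ with $E(n)=0$ for $n<-3\kappa^2$ splits.
\end{thm}

\pf The degree zero component of a retraction of a finitely generated graded module onto a graded submodule is again a retraction. So (1) implies (2). Clearly (2) implies (3).

Assume (3). In a nonsplit graded extension of $L$ by an irreducible module $M$, the submodule begins in degree $h_M$ by Proposition \ref{ext}. This is at least $-3\kappa^2$ by Theorem \ref{bound}, so no such extension exists. Proposition \ref{factorial} gives (1). \qed

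\medskip
Our main theorem now follows.

\begin{thm}\label{main}
Let $V$ be a strongly rational vertex operator algebra over $\C$. Let $V_R$ be a finitely generated form of $V$ over a finitely generated ring $R\subset\C$. There is a nonzero $f\in R$ with the following property. For every homomorphism from $R[1/f]$ to a field $\F$ of positive characteristic, the simple quotient $L_\F$ of $V_\F=\F\otimes_RV_R$ is rational and has finitely many irreducible admissible modules. If $\F$ is algebraically closed, $L_\F$ is regular.

In particular, if $R$ lies in a number field, this holds for every homomorphism $R\to\F$ outside a finite set of characteristics.
\end{thm}

\pf Use Proposition \ref{spread} first to find $\kappa$, and then with $C=3\kappa^2$. Also invert $2$. For algebraically closed $\F$ the result follows from Theorem \ref{criterion} and Corollary \ref{finite}.

For general $\F$, the radical of the form commutes with extension to the algebraic closure $\bar\F$. A graded submodule of an admissible module has a graded retraction over $\bar\F$. Composing it with an $\F$-linear projection $\bar\F\to\F$ gives a retraction over $\F$. So $L_\F$ is rational. Each irreducible admissible module is, up to a shift, a quotient of $P_0$, which has finite length because it does over $\bar\F$. So there are finitely many.

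Finally, if $f$ is algebraic, it divides a nonzero integer in $R$. \qed

\begin{cor}
For $\F$ as in Theorem \ref{main}, the following are equivalent: $V_\F$ is rational; $V_\F$ is simple; the invariant bilinear form on $V_\F$ is nondegenerate.
\end{cor}

\pf The last two conditions both say that $I=0$, and then $V_\F=L_\F$ is rational. Conversely, if $V_\F$ is rational, $I$ has a graded complement which is a submodule. This complement contains $\1$, so $I=0$. \qed

\medskip
For finitely generated forms of strongly rational algebras, and apart from finitely many primes, the question of Dong and Ren is thus reduced to the nonvanishing of the Gram determinants of $V_R$ modulo $p$. The graded dimensions of the irreducible $L_\F$-modules are not determined here.

\end{document}
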